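\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Relaxing the Cosmological Constant without Emptying the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a dynamical mechanism that removes the vacuum energy while the
universe stays hot. The matter sector has an identical twin, which is left in
its ground state and couples to a conformally related metric. One scalar field
reads the vacuum energy in the twin, and two more cancel it in both sectors.
The action has two derivatives and positive kinetic terms, and visible matter
is minimally coupled to Einstein gravity. We prove that in flat homogeneous
cosmology the standard Friedmann equations then hold at all times, up to a
fraction that can be made arbitrarily small. This is so for a vacuum energy of
either sign and for any time-dependent equation of state in a prescribed closed
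subinterval of $-1<w<1$. No reheating, violation of the null energy condition
or variation of Newton's constant is needed. The cancellation covers the vacuum
energy from all matter loops. It does not cover loops in the gravitational
sector, and the initial density must exceed the vacuum energy by a fixed
factor.
\end{abstract}

\maketitle

The vacuum energy expected from particle physics exceeds the observed value by
some sixty orders of magnitude at least, and Weinberg's theorem shows that
fields at rest cannot adjust it away without tuning~\cite{Weinberg}. Fields
that never come to rest can do better. Mukohyama and Randall~\cite{MR} let a
scalar roll down its potential with a kinetic term that diverges at zero
curvature, an idea that also appears in Ref.~\cite{Barr}. Their vacuum energy
tends to zero, but so slowly that matter and radiation disappear first. They
questioned whether a successful model could avoid this, and their low-energy
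inflationary remedy leaves a tuning of one part in $10^{60}$.

The difficulty has a simple origin. Curvature responds to the whole stress
tensor, and the stress tensor does not say which part of it belongs to the
vacuum. There have been two main responses. One is to empty the universe, adjust
the vacuum energy, and fill the universe again. This has been done with a
violation of the null energy condition~\cite{Alberte,MMN}, with a
bounce~\cite{GKR}, and with an inflaton whose own vacuum energy is assumed to
vanish~\cite{Rubakov}.

The other response is to adjust the vacuum energy in the presence of
matter~\cite{Barr,HW,Fab4,AL,BV}. The mechanism then tends to act on the
matter too, and the cosmological eras have to be recovered one at a time. A
recent assessment finds that no self-tuning scalar-tensor model has been shown
to combine a realistic history with Solar System tests~\cite{Tian}.
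Sequestering does separate vacuum from matter, but by an average over all of
spacetime, future included~\cite{KP}.

In this letter we measure the vacuum energy in a second copy of the matter
sector, which is empty and so has nothing else to measure. The visible copy is
then free to go through inflation, phase transitions and the radiation and
matter eras. We shall prove that one local action, with fixed parameters,
leaves all such histories nearly unchanged.

Several ingredients are borrowed. Linde~\cite{Linde} and Kaplan and
Sundrum~\cite{KS} introduced a second copy of matter, but gave it negative
energy. Ours has positive energy. The use of a conformally coupled scalar as a
sensor is due to Rubakov~\cite{Rubakov} and was developed by Brax and
Valageas~\cite{BV}. The closest model is that of Hebecker and
Wetterich~\cite{HW}, which like ours has a compensator, a sensor and a
quintessence clock. Their sensor couples to baryons, too strongly in their
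example, and stability was checked numerically near one matter-era solution.
What we add is the twin as the place of measurement, a kinetic term suited to
it, and a nonlinear proof that holds for a general equation of state.

Our action is
\begin{align}
I={}&\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R+L_{kin}\right]\nonumber\\
&+I_m[g,\psi;\phi_1]+I_m[\tilde g,\tilde\psi;\phi_2],
\label{action}
\end{align}
where $M$ is the reduced Planck mass, the signature is $(-+++)$, and the same
functional
\begin{equation}
I_m[g,\psi;\phi]=\int d^4x\sqrt{-g}\,\big[L_m(g,\psi)-\phi\big]
\end{equation}
describes the visible fields $\psi$ and their twins $\tilde\psi$. The
compensators $\phi_1$ and $\phi_2$ have linear potentials and are normalized as
energy densities. The twin metric involves a third scalar $\sigma>0$:
\begin{equation}
\tilde g_{\mu\nu}=A^2g_{\mu\nu},\qquad A^4=e^\sigma-1 .
\end{equation}
With $u\equiv\phi_1-\phi_2>0$ and $B\equiv c\,e^{\beta\sigma}$, the kinetic term
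is
\begin{align}
L_{kin}={}&-\frac{f^2}{2u^2}
\left[(\partial u+B\,\partial\phi_2)^2+B^2(\partial\phi_2)^2\right]\nonumber\\
&-\frac{\eta^2f^2}{2}(\partial\sigma)^2 .
\label{kin}
\end{align}
Here $f$ is a mass, and $c$, $\eta$ and $\alpha\equiv\beta-1$ are positive
numbers. The divergence that Ref.~\cite{MR} places at $R=0$ now sits at
$\phi_1=\phi_2$, where the two sectors have the same potential. As in that work,
the kinetic term is a phenomenological choice, and we do not derive it from a
more fundamental theory.

Let $\rho_{vac}$ be the ground state energy density of $L_m$, including its bare
constant and all matter loops. It is the same in both sectors when each is
regulated in the same way with respect to its own metric. We take the twin to be
in its ground state, and we measure the visible energy density $\rho$ from the
ground state. Thus $\rho$ includes any latent heat or inflaton potential. What
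remains is the potential
\begin{equation}
(\phi_1+\rho_{vac})+A^4(\phi_2+\rho_{vac})=u+e^\sigma\lambda ,
\end{equation}
where $\lambda\equiv\phi_2+\rho_{vac}$. Since $L_{kin}$ contains $\phi_2$ only
through $u$ and $\partial\phi_2=\partial\lambda$, the constant $\rho_{vac}$ drops
out of the equations and survives only in the initial value of $\lambda$. The
visible vacuum energy is $\phi_1+\rho_{vac}=u+\lambda$.

Consider a flat Friedmann-Robertson-Walker universe with scale factor $a$ and
$H=\dot a/a$. The visible matter is separately conserved and has pressure
$w(t)\rho$. Define
\begin{equation}
q=-\frac{f^2}{u^2}(\dot u+B\dot\lambda),\quad
p=\frac{f^2}{u^2}B\dot\lambda,\quad n=B(q-p),
\end{equation}
so that $-a^3q$ and $-a^3n$ are the momenta conjugate to $u$ and $\lambda$. The
scalar equations are
\begin{align}
\dot n+3Hn&=e^\sigma ,\label{neq}\\
\dot q+3Hq&=1+u(q^2+p^2)/f^2,\label{qeq}\\
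\eta^2f^2(\ddot\sigma+3H\dot\sigma)&=-\beta n\dot\lambda-e^\sigma\lambda .
\label{seq}
\end{align}
By (\ref{neq}), $N\equiv a^3n$ is, up to a constant, the accumulated four-volume
of the two sectors, as in unimodular gravity~\cite{HT}. It grows forever, so
Weinberg's theorem does not apply.

The mechanism is easiest to see if the left side of (\ref{seq}) is dropped. Then
$\beta N\dot\lambda+\dot N\lambda=0$, or
\begin{equation}
\lambda\propto N^{-1/\beta},
\label{law}
\end{equation}
for either sign of $\lambda$ and whatever the visible matter is. If $\sigma$
settles down, $N$ grows as $a^5$ in a radiation era and as $a^{9/2}$ in a matter
era. For $\alpha<1/4$, therefore, $\lambda$ falls faster than the dominant
density in both. Meanwhile $f\ln u$ is a canonical field with a steep
exponential potential, which tracks the dominant density at a fraction of order
$f^2/M^2$~\cite{tracker}.

To make this argument exact, introduce
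\begin{align}
y&=\frac{uq}{f^2H}, & v&=\frac{u}{f^2H^2}, & r&=\frac{e^{-\alpha\sigma}}{c},
\nonumber\\
P&=\frac{up}{f^2H}, & S&=\frac{\dot\sigma}{H}, &
\ell&=\frac{e^\sigma\lambda}{f^2H^2}.
\end{align}
Let a prime denote $d/d\ln a$ and put $\epsilon=-H'/H$. Using $u'/u=-(y+P)$ and
$p=q-n/B$, we turn (\ref{neq})--(\ref{seq}) into
\begin{subequations}\label{sys}
\begin{align}
y'&=v-(3-\epsilon)y-P(y-P),\\
v'&=v(2\epsilon-y-P),\\
r'&=-\alpha rS,\\
P'&=y^2+v(1-r)+\beta(y-P)S\nonumber\\
&\quad-(y+3-\epsilon)P,\\
\eta^2S'&=-\eta^2(3-\epsilon)S-\beta P(y-P)-\ell,\\
\ell'&=(2\epsilon+S)\ell+rvP .
\end{align}
\end{subequations}
With $T\equiv y^2+P^2+\eta^2S^2$, the Einstein equations are
\begin{align}
\Omega&\equiv1-\frac{\rho}{3M^2H^2}
=\frac{f^2}{3M^2}\left(\frac T2+v+\ell\right),\nonumber\\
\epsilon&=\frac32(1+w)(1-\Omega)+\frac{f^2T}{2M^2}.
\label{einstein}
\end{align}
Neither $c$ nor the overall scale of $H$ appears in this closed system. Finally
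write $P=\eta X$ and $\ell=\eta^2Y$.

Our main result is the following. Fix $-1<w_-\le w_+<1$ and
\begin{equation}
0<\alpha<\frac{1-w_+}{2(1+w_+)} ,
\label{alpha}
\end{equation}
and let $\mathcal K$ be any compact set of values of $(y,v,r,X,S,Y)$ with
$y,v,r>0$. \emph{There are positive constants $C$, $\eta_0$, $g_0$ and $c_0$,
depending only on $\mathcal K$, $\alpha$ and $w_\pm$, with the following
property. Suppose that (i) $\eta\le\eta_0$; (ii) $f/M\le g_0$; and (iii)
$c\le c_0$. Then every solution that starts in $\mathcal K$ with $H>0$
continues to expand, keeps $u>0$ and $\sigma>0$, and satisfies}
\begin{align}
|3M^2H^2-\rho|&+|2M^2\dot H+(1+w)\rho|\nonumber\\
&+|\phi_1+\rho_{vac}|\le Cf^2H^2
\label{main}
\end{align}
\emph{for as long as the continuous function $w(t)$ stays in $[w_-,w_+]$, which
may be forever.} Nothing is assumed about how fast $w$ changes.

Thus both Friedmann equations hold with a relative error $O(f^2/M^2)$, and the
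visible vacuum energy is never more than a fraction of this order of the total
density. The constants do not depend on how long the evolution lasts. A fall of
$\rho$ by sixty orders of magnitude requires no smaller parameters than a fall
by six.

The initial data need not be adjusted to $\rho_{vac}$ either. At fixed initial
fields, velocities and $H_i$, a vacuum energy shifts only $Y$. If $\mathcal K$
contains the range $|Y|\le2$ at the chosen values of the other variables, data
with $|\phi_2|\le\rho_{max}$ work for every
\begin{equation}
|\rho_{vac}|\le\rho_{max}\equiv\eta^2f^2H_i^2\,e^{-\sigma_i}.
\label{range}
\end{equation}
This is a fixed fraction of the initial density. Any given vacuum energy is
therefore removed if the universe starts out dense enough.

We now prove (\ref{main}). By (\ref{alpha}) we can choose constants
$\epsilon_\pm$ such that
\begin{gather}
0<\epsilon_-<\tfrac32(1+w_-),\qquad \tfrac32(1+w_+)<\epsilon_+,\nonumber\\
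(1+2\alpha)\epsilon_+<3,
\label{epm}
\end{gather}
and we put $D=3-\epsilon_+>0$. The four steps below give bounds which define a
compact set $\mathcal K_1$ in the region $y,v,r>0$ and which depend only on
$\mathcal K$, $\alpha$ and $\epsilon_\pm$. Let $\mathcal K_2$ be a compact
neighborhood of $\mathcal K_1$ in that region, and follow the solution until it
first leaves $\mathcal K_2$. During this time (\ref{einstein}) gives
$\epsilon\in[\epsilon_-,\epsilon_+]$ if $g_0$ is small. The symbols $O(1)$ and
$O(\eta)$ will denote terms bounded uniformly on $\mathcal K_2$ by a constant
and by a constant times $\eta$. We choose $\eta_0$ last, so that the $O(\eta)$
terms are as small as needed. Once we show that the solution stays in
$\mathcal K_1$, it follows that it never leaves $\mathcal K_2$.

First, we bound the clock variables $y$ and $v$. From (\ref{sys}a) and
(\ref{sys}b),
\begin{equation}
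\left(\tfrac12y^2+v-7y\right)'\le-Dy^2-v+21y+1 .
\end{equation}
The right side is negative outside a bounded part of the quadrant $y,v>0$, and
the function on the left tends to infinity with $y+v$. Hence $y\le y_{max}$ and
$v\le v_{max}$. The same two equations give
\begin{equation}
(\ln v-y/D)'\ge2\epsilon_--v/D+O(\eta),
\end{equation}
which is positive when $v\le D\epsilon_-$. So $\ln v-y/D$ cannot fall below the
smaller of its initial value and $\ln(D\epsilon_-)-y_{max}/D$, and
$v\ge v_{min}>0$. Then $y'\ge v_{min}/2-3y$ gives $y\ge y_{min}>0$.

Second, we bound the sensor. The combination
$\bar r=r(1-P/y)^{-\alpha/\beta}=r+O(\eta)$ is a constant times
$(n/q)^{-\alpha/\beta}$. Equations (\ref{neq}) and (\ref{qeq}) therefore imply
\begin{equation}
(\ln\bar r)'=\frac{\alpha}{\beta y}\left(y^2+v-v\bar r\right)+O(\eta).
\end{equation}
This is positive for $\bar r\le1$ and negative for
$\bar r\ge2+y_{max}^2/v_{min}$. Hence $0<r_{min}\le r\le r_{max}$. Taking
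$c_0<1/r_{max}$ ensures $\sigma>0$.

Third, we bound $X$ and $S$. They oscillate with a frequency of order $H/\eta$,
like the velocity of a charge in a strong magnetic field, and we follow the
usual guiding-center method. Let
\begin{equation}
j=\frac{N'}{N}=\frac{e^\sigma}{nH}=\frac{rv}{y-P},\qquad
Z=Y+\frac{jS}{\beta}.
\end{equation}
We have $j'=j(S+3+\epsilon-j)$. In $Z'$ the terms of order $1/\eta$ from
(\ref{sys}e) and (\ref{sys}f) cancel, leaving the exact equation
\begin{equation}
Z'=\left(S+2\epsilon-\frac j\beta\right)Z-\frac{\alpha}{\beta^2}\,j^2S .
\label{Z}
\end{equation}
Next put $h=v/y$ and split $S=S_0+\Pi$, with $\beta S_0=h(r-1)-y$. Then
\begin{align}
h'&=h(3+\epsilon-y-h)+O(\eta),\nonumber\\
\beta S_0'&=(3+\epsilon)\beta S_0-\alpha rhS+G+O(\eta),
\end{align}
where $G=6y-rh(y+h)+h^2$. Substituting this and $Y=Z-rhS/\beta+O(\eta)$ into
(\ref{sys}d) and (\ref{sys}e), we obtain
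\begin{align}
X'&=\frac{\beta y}{\eta}\,\Pi+\gamma_1X-\beta X\Pi,\nonumber\\
\Pi'&=-\frac{\beta y}{\eta}\,X+\gamma_2\Pi+\beta X^2+F+O(\eta),
\label{osc}
\end{align}
with
\begin{align}
\gamma_1&=\epsilon-3-h(r-1),\qquad \gamma_2=\epsilon-3+rh,\nonumber\\
F&=-Z+(rh-6)S_0-G/\beta .
\end{align}
Both $F$ and $\gamma_1-\gamma_2$ are functions of $y$, $v$, $r$ and $Z$ alone.
They do not contain $\epsilon$, so their derivatives are $O(1)$ however rapidly
$w$ varies. Define
\begin{equation}
J=X^2+\Pi^2+\frac{\eta}{\beta y}\left[(\gamma_1-\gamma_2)X\Pi-2FX\right].
\end{equation}
The $1/\eta$ terms and the cubic terms in (\ref{osc}) drop out of the derivative
of $X^2+\Pi^2$, which is
\[
2\gamma_1X^2+2\gamma_2\Pi^2+2F\Pi+O(\eta).
\]
The derivative of the rest of $J$ is
\[
(\gamma_1-\gamma_2)(\Pi^2-X^2)-2F\Pi+O(\eta).
\]
Their sum is $(\gamma_1+\gamma_2)J+O(\eta)$. Since
$\gamma_1+\gamma_2=y'/y-(3-\epsilon)+O(\eta)$,
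\begin{equation}
(J/y)'=-(3-\epsilon)\,J/y+O(\eta).
\label{J}
\end{equation}
As $3-\epsilon\ge D$, the ratio $|J|/y$ never exceeds its initial value by more
than $O(\eta)$. This bounds $X$ and $\Pi$, and hence $S$. Note that $Z$ entered
this step only through $O(\eta)$ corrections, so that no bound on $Z$ has been
presupposed in these constants.

Fourth, we bound the vacuum energy. The coefficient of $Z$ in (\ref{Z}) is the
logarithmic derivative of $e^\sigma H^{-2}N^{-1/\beta}$. Because
$N=a^3e^\sigma/(jH)$,
\begin{equation}
e^\sigma H^{-2}N^{-1/\beta}
=\left(\frac{j}{c\,r\,a^3H^{1+2\alpha}}\right)^{1/\beta}.
\end{equation}
The first two steps bound $j/r$ above and below, and
\[
\big(\ln a^3H^{1+2\alpha}\big)'\ge3-(1+2\alpha)\epsilon_+\equiv\beta\Gamma>0
\]
by (\ref{epm}). Solving the linear equation (\ref{Z}) thus gives
\begin{equation}
|Z|\le C_1|Z_i|\,(a_i/a)^{\Gamma}+C_2\sup|S| ,
\label{Zbound}
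\end{equation}
where $C_1$ and $C_2$ depend only on $\alpha$, $\Gamma$ and the bounds already
found. The first term contains the initial vacuum energy and is the precise form
of (\ref{law}). Hence $Z$ and $Y$ are bounded, and the solution stays in
$\mathcal K_1$.

A solution of (\ref{sys}) confined to a compact set extends to all larger $a$.
Since $\epsilon>0$, $H$ decreases, so this covers all later $t$. The bound
(\ref{main}) now follows from (\ref{einstein}) and from
$|u+\lambda|\le f^2H^2(v+|\ell|)$. This completes the proof.

The twin need not be exactly empty. Its matter adds a term $\eta^2\theta$ to
$\ell$ in (\ref{sys}e), with
$\theta=e^\sigma(\tilde\rho-3\tilde p)/(4\eta^2f^2H^2)$, where $\tilde\rho$ and
$\tilde p$ are its density and pressure in the twin metric. Suppose that
$\theta$ stays below a given bound in magnitude, and that the twin's stress
tensor stays $O(f^2H^2)$. Then (\ref{Z}) acquires the bounded source
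$-j\theta/\beta$, and $J'$ acquires
$-2\theta\Pi\le D\Pi^2/2+2\theta^2/D$. At least half of the damping in
(\ref{J}) remains, and (\ref{main}) still holds with new constants.

We have not computed $\eta_0$, but for constant $w$ we can show that $\eta$ need
not be very small. Equations (\ref{sys}) and (\ref{einstein}) have the exact
solution
\begin{gather}
\epsilon=\tfrac32(1+w),\quad y=2\epsilon,\quad v=yd,\quad r=j/d,\nonumber\\
P=S=\ell=0,\qquad \Omega=3(1+w)f^2/M^2,
\label{fixed}
\end{gather}
where $d=3-\epsilon$ and $j=3+\epsilon$. Take perturbations proportional to
$a^\mu$, let $f/M\to0$, and put $\nu=\mu(\mu+d)$. The first two equations of
(\ref{sys}) give $(\nu+v)\delta y=-y(\mu+d)P$ and
$\delta v=(\mu+d)\delta y+yP$. The other four then reduce to
\begin{align}
\mu(\mu+j)(\nu+jy)P&=y(\nu+yd)(\beta\mu+\alpha j)S,\nonumber\\
\eta^2(\mu+d)(\mu-y)S&=-y(\beta\mu+d-\alpha y)P .
\end{align}
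The characteristic equation is therefore the cubic $Q(\nu)=0$, with
\begin{align}
Q={}&\eta^2\nu(\nu^2-j^2y^2)\nonumber\\
&+y^2(\nu+yd)\left[\beta^2\nu+\alpha j(d-\alpha y)\right].
\end{align}

Choose $\alpha=1/8$ and $\eta^2\le1/10$. For $0\le w\le1/3$ the ratio $s=y/d$
lies in $[2,4]$. Both $Q(0)$ and $Q(-jy)$ are then positive, while
\begin{align}
\frac{Q(-d^2)}{d^6}={}&\eta^2\left[s^2(1+s)^2-1\right]\nonumber\\
&-s^2(s-1)\,\frac{81-(1+s)(8-s)}{64}
\end{align}
is negative, because the last fraction exceeds $9/10$ and $(1+s)^2\le9(s-1)$.
Since $-jy<-d^2<0$ and $Q\to-\infty$ as $\nu\to-\infty$, all three roots are
real and negative. All six exponents $\mu$ thus have negative real part. By
continuity, (\ref{fixed}) is an attractor for small nonzero $f/M$. With $c=1/10$
the conformal factor is $A\simeq4$ in the radiation era and $A\simeq11$ in the
matter era, so no large hierarchy develops between the sectors.

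Local gravity needs little discussion, since (\ref{action}) is Einstein gravity
coupled to a sigma model. The kinetic matrix (\ref{kin}) is positive definite
throughout $u>0$. The scalars therefore obey the null energy condition, have no
ghost or gradient instability on any background, and propagate on the light
cone of $g_{\mu\nu}$. None of them couples directly to visible matter. There is
no fifth force to screen, and Newton's constant is $1/(8\pi M^2)$ at all times.
We have not proved nonlinear stability against inhomogeneous perturbations.

Matter loops do not renormalize $L_{kin}$ directly, because neither $\psi$ nor
$\tilde\psi$ interacts with $\phi_1$ or $\phi_2$. Besides $\rho_{vac}$ they
generate curvature terms, the leading one being an Einstein-Hilbert term with
some coefficient $\delta M^2$. In the visible sector this is absorbed in $M^2$.
In the twin it adds $\delta M^2[A^2R/2+3(\partial A)^2]$ to the Lagrangian. This
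term respects the common shift of the compensators. It also scales like the rest
of the action under $x\to bx$, $(u,\lambda)\to(u,\lambda)/b^2$. The system
(\ref{sys}) thus remains autonomous for constant $w$, and it is only slightly
perturbed if $|\delta M^2|A^2\ll\eta^2f^2$. The attractors (\ref{fixed}) are
hyperbolic, so they persist, and the kinetic matrix stays positive. The induced
fifth force has relative strength of order
$(\delta M^2A^2)^2/(\eta fM)^2$, which is far below $f^2/M^2$.

Suppose that the ground state energy of the visible sector exceeds that of the
twin by $\Delta$. Moving the pole of (\ref{kin}) away from $\phi_1=\phi_2$ has
the same effect. Then $\Delta$ is simply part of $\rho$, and it acts as an
ordinary cosmological constant. Our result applies as long as the total $w$
exceeds $w_-$, which for $w_-=-0.9$ includes the present acceleration. Matter
loops do not generate $\Delta$ if the sectors are identical, so a small value is
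stable against them, although we do not predict it. Loops of gravitons and of
the three scalars do generate it in general. Here our claim is narrower than that
of Ref.~\cite{MR}, which argues that its singular term survives all radiative
corrections. It has the same scope as the original sequestering
proposal~\cite{KP}.

We conclude that relaxation of the vacuum energy does not require an empty
universe. It is enough that one sector be empty. At the cost of a cold twin and
of the initial condition (\ref{range}), the matter vacuum energy is removed by
local and causal dynamics while the visible sector follows its usual history. It
remains to explain the form of the kinetic term and to protect it against loops
in the gravitational sector.

\end{document}
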